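\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{con}[theo]{Conjecture}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\title{Beyond Alder's Inequality: A Merging Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In 1956, Alder conjectured that partitions into parts differing by at least $d$ are at least as numerous as partitions into parts congruent to $\pm1$ modulo $d+3$. The proof was completed in 2011 with effective asymptotics and a large computation. Cho, Kang and Kim extended the inequality to an arbitrary level $a$ for $d\geq 4095a$, and conjectured that for $a\geq4$ the true range is $d\geq 4a-2$. We prove this conjecture, and also their conjectures at levels $2$ and $3$ apart from seven pairs $(a,d)$. Our main tool is the algorithm of merging and crossing parts, due to Bressoud, with which Konan went beyond G\"ollnitz' theorem. We also prove a monotonicity theorem in $d$. It gives an elementary proof of Alder's original inequality for all $d\geq 4$ at once.
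\end{abstract}
\maketitle

\section{Introduction and Statements of Results}
\subsection{History}
Call a partition \emph{$d$-distinct} if its parts differ by at least $d$. Let $q_d^{(a)}(n)$ count the $d$-distinct partitions of $n$ into parts at least $a$, and let $Q_d^{(a)}(n)$ count the partitions of $n$ into parts congruent to $\pm a$ modulo $d+3$. The integer $a$ is the \emph{level}, and we omit it when $a=1$.

Euler's theorem says that $q_1(n)=Q_1(n)$, and the first Rogers--Ramanujan identity says that $q_2(n)=Q_2(n)$. For $d=3$ there is the following result \cite{Sc}.
\begin{theo}[Schur 1926]\label{schur}
$Q_3(n)$ is the number of $3$-distinct partitions of $n$ in which no two multiples of $3$ differ by exactly $3$. In particular $Q_3(n)\leq q_3(n)$.
\end{theo}
These three results led Alder \cite{Al} to conjecture what is now a theorem.
\begin{theo}[Andrews; Yee; Alfes--Jameson--Lemke Oliver]\label{alder}
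For all $d,n\geq1$ we have $q_d(n)\geq Q_d(n)$.
\end{theo}
Andrews \cite{An} treated $d=2^r-1$ with $r\geq4$, and Yee \cite{Ye} treated $d=7$ and $d\geq32$. Alfes, Jameson and Lemke Oliver \cite{AJL} settled the other values by effective asymptotics and an extensive computer verification.

The second Rogers--Ramanujan identity, $q_2^{(2)}(n)=Q_2^{(2)}(n)$, suggests looking at higher levels. Kang and Park \cite{KP} did so after forbidding one part on the congruence side. Such weakened inequalities, with one or two parts forbidden, were studied further in \cite{DKST,IT,ADMS}, and by asymptotics and computation at level $2$ in \cite{SS}. Cho, Kang and Kim \cite{CKK} obtained an inequality in which nothing is forbidden. Put $m=d+3$ and
\[
X(a,d)=\begin{cases}\{m-a,\ m,\ m+a\}&\text{if } a\mid m,\\ \{m+a\}&\text{if } a\nmid m\text{ and }a\geq4,\\ \emptyset&\text{otherwise.}\end{cases}
\]
They proved that
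\begin{equation}\label{goal}
q_d^{(a)}(n)\geq Q_d^{(a)}(n)\qquad\text{for all } n\notin X(a,d)
\end{equation}
when $a=2$ and $d=126$ or $d\geq253$, and when $a\geq3$ and $d\geq4095a$. They ended their paper with the following problem.
\begin{con}[Cho--Kang--Kim]\label{ckk}
The statement \eqref{goal} holds
\begin{itemize}
\item[(a)] for $a=2$, if $d$ is even or $d\geq9$;
\item[(b)] for $a=3$, if $d\geq4$ and $d\neq6,9$;
\item[(c)] for every $a\geq4$, if $d\geq4a-2$.
\end{itemize}
\end{con}

The earlier combinatorial arguments rest on Andrews' extension of Schur's theorem, which needs $2^r-1$ residue classes for $r$ primary colors. This is one reason why they require $d/a$ to be large. Bressoud's proof of Theorem \ref{schur} \cite{Br} merges two parts that are too close and lets the new part cross its neighbors. Konan \cite{K1} showed that this procedure keeps working with more colors, although it only ever merges \emph{two} parts. We use this economy to attack Conjecture \ref{ckk}.

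\subsection{Statement of Results}
Our main theorem is the following.
\begin{theo}\label{main}
Let $a\geq2$ and $d\geq\max(9,4a-2)$. For $n\geq1$, the inequality $q_d^{(a)}(n)\geq Q_d^{(a)}(n)$ holds if and only if $n\notin X(a,d)$.
\end{theo}
For example, take $a=2$, $d=9$ and $n=20$. The partitions into parts $\equiv\pm2\pmod{12}$ are
\[(14,2^3),\ (10,10),\ (10,2^5),\ (2^{10}),\]
and the $9$-distinct partitions into parts at least $2$ are
\[(20),\ (18,2),\ (17,3),\ (16,4),\ (15,5).\]

Theorem \ref{main} proves part (c) of Conjecture \ref{ckk} in full. The bound $4a-2$ is optimal, since $q_{4a-3}^{(a)}(6a)=3<4=Q_{4a-3}^{(a)}(6a)$. The case $a=d=2$ being classical, the theorem also proves parts (a) and (b) except for the seven pairs
\[(a,d)=(2,4),\ (2,6),\ (2,8),\ (3,4),\ (3,5),\ (3,7),\ (3,8),\]
which we do not treat.

The same tools give a comparison between consecutive values of $d$.
\begin{theo}\label{mono}
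For $d\geq3$ and $n\geq3(d+3)$,
\[q_{d+1}\Big(n+\Big\lfloor\frac n{d+3}\Big\rfloor\Big)\geq q_d(n).\]
\end{theo}
The bound on $n$ cannot be lowered in general, as $q_4(19)=12<13=q_3(17)$. We will see that $Q_d$ is monotone in the opposite direction. For $T\geq3$ and $0\leq r\leq5$ we thus obtain the chain
\begin{equation}\label{chain}
\cdots\leq Q_4(7T+r)\leq Q_3(6T+r)\leq q_3(6T+r)\leq q_4(7T+r)\leq\cdots,
\end{equation}
so that Theorem \ref{alder} becomes a consequence of Schur's theorem. No asymptotic formula is used, and the only numerical work consists of the short tables printed below. The proofs combine injections with counting arguments; they do not produce a single explicit injection.

Section \ref{prel} collects the lemmas. Section \ref{algo} describes the version of Bressoud's algorithm that we need, and Section \ref{well} justifies it. Theorem \ref{main} is proved in Section \ref{smain}, and Theorems \ref{mono} and \ref{alder} in Section \ref{smono}.

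\section{Preliminaries}\label{prel}
\subsection{The setup}
Throughout, $m=d+3$, and $\chi(P)$ is $1$ or $0$ according as $P$ is true or false. We write $D(n)$ for the number of partitions of $n$ into distinct parts.

Let $p_k(x)$ be the number of partitions of $x$ into at most $k$ parts, with $p_k(x)=0$ for $x<0$. For $k\geq 1$ it is non-decreasing in $x$, its generating function is $\prod_{j\leq k}(1-q^j)^{-1}$, and
\begin{equation}\label{rec}
p_k(x)-p_k(x-k)=p_{k-1}(x).
\end{equation}
Subtracting a staircase gives, for $n\geq1$,
\begin{equation}\label{stair}
q_d^{(a)}(n)=\sum_{k\geq1}p_k\Big(n-ak-d\binom k2\Big).
\end{equation}
For $k\geq3$ and $y\geq0$, put
\begin{equation}\label{rho}
\rho_k(y)=\frac{k(k-1)}{y+k}\left(1+\frac{(k-1)(k-2)}{y+2k-1}\right)\left(1+\frac{(k-1)(k-2)}{y+3k-2}\right).
\end{equation}
This function increases with $k$ and decreases with $y$.

A \emph{signed partition} is a partition whose parts come in two colors, $+$ and $-$. Its \emph{excess} is the number of parts colored $+$ minus the number colored $-$. Let $\omega(t,R)$ count the signed partitions of $t$ with excess $R$, and set
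\[S_\theta(\tau)=\sum_{t+\theta R\leq\tau}\omega(t,R).\]
Suppose that $2a<m$. A partition counted by $Q_d^{(a)}(n)$ is determined by its parts other than $a$, and these have the form $mj\pm a$ with $j\geq1$. Hence
\begin{equation}\label{QS}
Q_d^{(a)}(n)\leq S_{a/m}(n/m),\qquad\text{with equality if }a=1.
\end{equation}

\subsection{Technical lemmas}
We state three lemmas and then prove them. The third is in the spirit of Kadell's injection for the Ehrenpreis problem \cite{Ka}.
\begin{lem}[\textbf{Losing one part}]\label{L1}
For $k\geq2$ and $x\geq0$,
\begin{align}
p_{k-1}(x+k)&\geq\frac{k(k-1)}{x+k}\,p_k(x),\label{drop}\\
p_k(x+k)&\geq\Big(1+\frac{k(k-1)}{x+k}\Big)p_k(x).\label{grow}
\end{align}
Consequently, for $k\geq3$,
\begin{equation}\label{step}
p_{k-1}(x+3k-2)\geq\rho_k(x)\,p_k(x).
\end{equation}
\end{lem}
\begin{lem}[\textbf{Bounding increments}]\label{L2}
Let $k\geq3$ and $\pi_k(x)=p_k(x)-p_k(x-1)$. Then $\pi_k(y)\geq\pi_k(x)$ whenever $y\geq x+2$. Moreover, for all integers $x$ and $w\geq2$,
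\begin{align}
p_k(x+w)-p_k(x)&\geq\frac wk\,p_{k-1}\big(x+\min(w,k)-1\big),\label{gain}\\
p_k(x)-p_k(x-w)&\leq\frac wk\,p_{k-1}\big(x+\max(k-w,0)+1\big).\label{loss}
\end{align}
\end{lem}
\begin{lem}[\textbf{Lowering the modulus}]\label{L3}
If $m\geq4a$, then
\begin{equation}\label{toD}
Q_d^{(a)}(n)\leq D\big(\lfloor4n/m\rfloor+1\big).
\end{equation}
If $M\geq\mu\geq4$, $T\geq0$ and $0\leq r<M$, then
\begin{equation}\label{tomu}
Q_{M-3}(MT+r)\leq Q_{\mu-3}\big(\mu T+\min(r,\mu-1)\big).
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{L1}]
By \eqref{rec}, \eqref{grow} follows from \eqref{drop}. We get \eqref{step} by using \eqref{drop} once and then \eqref{grow} twice with index $k-1$. For $k=2$, \eqref{drop} reads $2(\lfloor x/2\rfloor+1)\leq x+2$.

Let $k\geq3$, $F=\prod_{j<k}(1-q^j)^{-1}$ and $L_j=jq^j/(1-q^j)$. The coefficient of $q^{x+k}$ in $qF'=\sum_{j<k}L_jF$ is $(x+k)p_{k-1}(x+k)$, and its coefficient in $L_kF$ is $kp_k(x)$. So we must show that $\sum_{j<k}(L_j-L_k)F$ has non-negative coefficients. Note that the coefficient of $q^y$ in $L_j/(1-q)$ is $y-(y\bmod j)$.

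We view a part $k$ as the merger of two parts $j$ and $l=k-j$, and use the identity
\[L_j-L_k=\frac{q^j(1-q^l)}{1-q^k}\,(j+L_j-L_l).\]
The series $(j+L_j-L_l)/(1-q)$ has coefficients $j-(y\bmod j)+(y\bmod l)>0$. If $2\leq j\leq k-2$, then $(1-q)(1-q^l)F$ has non-negative coefficients, and therefore so has $(L_j-L_k)F$.

We take the terms $j=1$ and $j=k-1$ together. The series $(L_1+L_{k-1}-2L_k)/(1-q)$ has coefficients $2(y\bmod k)-(y\bmod(k-1))$. Along $y=r+i(k-1)$, where $0\leq r\leq k-2$ and $i=0,1,\ldots$, these are periodic in $i$. A period consists of $r,r-2,\ldots,-r$ followed by positive numbers. All partial sums are thus non-negative, so dividing by $1-q^{k-1}$ gives a non-negative series. The other factors of $F$ preserve this property.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
The number $\pi_k(x)$ counts partitions of $x$ into parts in $\{2,\ldots,k\}$. Adjoining a fixed partition of $y-x$ into $2$'s and $3$'s proves the first claim.

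It follows that, for an interval of at least two integers, the mean of $\pi_k$ does not decrease when the interval is moved one step to the right. It does not decrease either if we then append further integers on the right, in comparison with the original interval, since each of these exceeds every original element by at least $2$. Symmetrically, moving one step to the left and appending integers on the left gives a mean at most the original one.

By \eqref{rec}, $p_{k-1}(y)/k$ is the mean of $\pi_k$ on $(y-k,y]$. For $w\leq k$, \eqref{gain} compares $(x,x+w]$ with its left shift extended to the left, and \eqref{loss} compares $(x-w,x]$ with its right shift extended to the right. For $w\geq k$, the interval $(x,x+w]$ is the right shift of $(x-1,x+k-1]$ extended to the right, and $(x-w,x]$ is the left shift of $(x+1-k,x+1]$ extended to the left.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
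For a fixed uncolored partition, the generating polynomial of the excess over all colorings is a product of polynomials $z^{-f}+z^{-f+2}+\cdots+z^f$. It is therefore symmetric and unimodal in steps of $2$, and so is $\omega(t,\cdot)$ on each parity class. We deduce that
\begin{equation}\label{om}
\omega(t,R)\leq\omega(t',R')\quad\text{if } t'>t,\ \ R\geq0,\ \ |R'|\leq R+1,\ \ (R,R')\neq(0,0).
\end{equation}
Indeed, if $R'\not\equiv R\pmod2$, adjoin a part $t'-t$ colored $+$. Otherwise $R>0$, and we add $t'-t$ to a largest part colored $+$. Unimodality finishes both cases.

Now let $0<\theta\leq1/\mu$, and let $N,c$ be integers with
\begin{equation}\label{hyp}
s:=\mu c-2N-1\leq1\qquad\text{and}\qquad2\tau<c-\theta s.
\end{equation}
We claim that $S_\theta(\tau)\leq S_{1/\mu}(N/\mu)$. Suppose that $(t,R)$ occurs in the first sum but not in the second, and put $t_0=t-c/2$ and $R_0=R+s/2$. Then $t_0+\theta R_0<0<t_0+R_0/\mu$, which forces $R_0>0$ and $t_0<0$. The reflected point $(t',R')=(c-t,-R-s)$ satisfies $\mu t'+R'\leq N$ and $t'+\theta R'>\tau$, so it occurs in the second sum but not in the first. Since $t'>t$, $R>-s/2$ and $s\leq1$, \eqref{om} applies. This proves the claim.

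By \eqref{QS}, $S_{1/\mu}(N/\mu)=Q_{\mu-3}(N)$, which is $D(N)$ for $\mu=4$. For \eqref{toD}, take $\mu=4$, $\theta=a/m$, $\tau=n/m$, $N=\lfloor4\tau\rfloor+1$ and $c=\lceil N/2\rceil$. For \eqref{tomu}, take $\theta=1/M$ and $\tau=T+r/M$, with $(N,c)=(\mu T+r,2T)$ if $r<\mu$, and $(N,c)=(\mu T+\mu-1,2T+2)$ otherwise. In each case \eqref{hyp} holds.
\end{proof}

\section{Bressoud's algorithm}\label{algo}
The two machines below are those of \cite{Br,K1} with three primary colors, read as residues modulo $3$, except that we order parts by size alone. The partitions they produce are close to those in Alladi's work on G\"ollnitz' theorem \cite{Ad} and in Konan's proof of Siladi\'c's theorem \cite{K2}. What we need from them is the inequality of Proposition \ref{P2}.

A part is either \emph{primary}, written $x$, or \emph{secondary}, written $\ov s$. The halves of $\ov s$ are
\[\alpha(s)=\lfloor s/2\rfloor+1\qquad\text{and}\qquad\beta(s)=\lceil s/2\rceil-1.\]
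They are the only two integers with sum $s$ and difference $1$ or $2$. We have
\begin{equation}\label{half}
\beta(s+3)=\alpha(s)\qquad\text{and}\qquad\alpha(s+3)\leq\alpha(s)+3.
\end{equation}
For two parts $u,v$, write $u\gg v$ if the size of $u$ exceeds that of $v$ by at least $3+\chi(u\text{ is secondary})$. Following \cite{K1}, two adjacent primary parts that differ by $1$ or $2$ are called \emph{troublesome}.

\subsection{The machine $\Phi$}
The input is a partition into distinct parts, all primary.
\begin{itemize}
\item[]\textbf{Step 1.} If there is no troublesome pair, stop. Otherwise replace the leftmost one, $(x,y)$, by $\ov{x+y}$.
\item[]\textbf{Step 2.} While the new part $\ov s$ is preceded by a primary part $x\leq s+2$, replace $(x,\ov s)$ by $(\ov{s+3},x-3)$. Then return to Step 1.
\end{itemize}
One passage through both steps is a \emph{round}. The total size never changes. For example,
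\begin{multline*}
(14,10,7,6,5,2,1)\to(14,10,\ov{13},5,2,1)\to(14,\ov{16},7,5,2,1)\to(\ov{19},11,7,5,2,1)\\
\to(\ov{19},11,\ov{12},2,1)\to(\ov{19},\ov{15},8,2,1)\to(\ov{19},\ov{15},8,\ov3).
\end{multline*}

\subsection{The machine $\Psi$}
\begin{itemize}
\item[]\textbf{Step 1.} If there is no secondary part, stop. Otherwise, while the rightmost secondary part $\ov s$ is followed by a part $x\geq\beta(s)$, replace $(\ov s,x)$ by $(x+3,\ov{s-3})$.
\item[]\textbf{Step 2.} Replace this part $\ov s$ by $(\alpha(s),\beta(s))$, and return to Step 1.
\end{itemize}
On $(\ov{19},\ov{15},8,\ov3)$, this machine runs through the example above backwards.

\section{Proof of the well-definedness of the maps}\label{well}
\begin{prop}\label{P1}
For every partition $\la$ into distinct parts, $\Phi(\la)$ is ordered by $\gg$, its primary parts are positive, its secondary parts are at least $3$, and $\Psi(\Phi(\la))=\la$.
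\end{prop}
\begin{proof}
We follow the induction of \cite{K1}. We show that after each round the sequence is a concatenation $(\gamma,\nu)$ with the following properties.
\begin{enumerate}
\item $\gamma$ is ordered by $\gg$ and ends with the new part $\ov t$, and $\nu$ is a strictly decreasing sequence of positive primary parts.
\item If $\nu$ is not empty, then $t\geq\nu_1+4$.
\item If $(\nu_j,\nu_{j+1})$ is the leftmost troublesome pair of $\nu$, then $t\geq\nu_j+\nu_{j+1}+3j+1$.
\end{enumerate}
Before the first round, take $\gamma$ empty and $\nu=\la$.

Suppose that a round merges $(\nu_i,\nu_{i+1})$ into $\ov s$, which then crosses $u$ parts. Note that $s\geq3$, and that $\nu_1,\ldots,\nu_i$ differ by at least $3$. The result is
\[\gamma'=(\gamma,\nu_1,\ldots,\nu_{i-u-1},\ov{s+3u}),\qquad\nu'=(\nu_{i-u}-3,\ldots,\nu_{i-1}-3,\nu_{i+2},\ldots).\]
If $u<i-1$, then $\gamma'$ is ordered by (2) and the stopping rule. If $u=i-1$, it is ordered by (3). Since $\nu_{i-1}-3\geq\nu_i$, we obtain (1).

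If $u\geq1$, the last crossing gives $\nu_{i-u}\leq s+3(u-1)+2$, which is (2). If $u=0$, then (2) holds because $s\geq2\nu_{i+2}+3\geq\nu_{i+2}+4$.

For (3), let the leftmost troublesome pair of $\nu'$ have index $j$ and sum $s'$. Then $j\geq u$.
\begin{itemize}
\item If $j=u$, the pair is $(\nu_{i-1}-3,\nu_{i+2})$. This forces $\nu_{i-1}-3=\nu_i=\nu_{i+2}+2$. Hence $s'=s-1$, and $s'+3j+1=s+3u$.
\item If $j=u+1+v$ with $v\geq0$, then $\nu'_j\leq\nu_{i+2}-3v$. Hence $s'\leq s-4-6v$, and $s'+3j+1\leq s+3u$.
\end{itemize}
This completes the induction. When the machine stops, $\nu$ has no troublesome pair, so the whole sequence is ordered by $\gg$.

Finally, for $1\leq l\leq u$, \eqref{half} gives
\[\beta(s+3l)=\alpha(s+3l-3)\leq\nu_i+3(l-1)\leq\nu_{i-l}-3,\]
whereas $\beta(s)=\nu_{i+1}>\nu_{i+2}$. So $\Psi$ makes exactly $u$ crossings and then splits $\ov s$. It therefore undoes the rounds of $\Phi$ one at a time.
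\end{proof}

\begin{prop}\label{P2}
For $N\geq1$,
\[D(N)\leq\sum_{k\geq1}p_k\Big(2N+k-6\binom k2\Big).\]
\end{prop}
\begin{proof}
The right side counts the decreasing sequences of integers $\geq-1$ with differences at least $6$ and sum $2N$. Let $\la$ be a partition of $N$ into distinct parts. In $\Phi(\la)$, replace each primary part $x$ by $2x$ and each secondary part $\ov s$ by $2s-1$. By Proposition \ref{P1} we obtain $v_1>\cdots>v_k$ with differences at least $6$, with $\sum\lceil v_i/2\rceil=N$, and with $v_k\in\{2,4\}$ or $v_k\geq5$.

If $v_1$ is odd, we record this at the other end: we lower $v_k$ by $1$ if $v_k\in\{2,4\}$, and we append an entry $-1$ otherwise. In all cases we then increase the first entry until the sum is $2N$.

The resulting sequence ends with $-1$, $1$ or $3$ exactly when $v_1$ was odd. So it determines the parity of $v_1$ and the entries $v_2,\ldots,v_k$. Together with $N$, these determine $v_1$, and hence $\la$.
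\end{proof}

\section{Proof of Theorem \ref{main}}\label{smain}
The hypotheses say that $m\geq12$ and $m\geq4a+1$. Put
\[h=\lfloor4n/m\rfloor,\qquad E_k=h-k(2k-1),\qquad y_k=3E_k+3\binom k2.\]
We have $n-ak-d\binom k2\geq\frac m4E_k+3\binom k2$. Hence \eqref{stair} gives
\begin{equation}\label{U}
q_d^{(a)}(n)\geq U(h):=\sum_{k\geq1,\ E_k\geq0}p_k(y_k).
\end{equation}
The function $U$ is non-decreasing, and depends on neither $a$ nor $d$.

\subsection{The range $n\geq7m$}
Here $h\geq28$. By \eqref{toD} and \eqref{U}, the next proposition is all we need.
\begin{prop}
For $h\geq28$ we have $U(h)\geq D(h+1)$.
\end{prop}
\begin{proof}
Suppose first that $h\geq120$. Let $K$ be the largest index with $E_K\geq0$, so that $K\geq8$. By Proposition \ref{P2}, $D(h+1)\leq\sum_kp_k(x_k)$, where $x_k=2E_k+2+k(k+2)$. We have
\[x_{k-1}=x_k+6k-7,\qquad y_k-x_k=E_k+\tfrac12k(k-7)-2,\qquad E_{K-1}\geq4K-3.\]
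So $y_k\geq x_k$ for all $k\leq K$, and $y_{K-1}\geq x_{K-1}+3(K-1)$. It suffices to prove that
\begin{equation}\label{absorb}
\sum_{k>K}p_k(x_k)\leq p_{K-1}\big(x_{K-1}+3(K-1)\big)-p_{K-1}(x_{K-1}).
\end{equation}
Terms with $x_k<0$ vanish and may be ignored. For $k>K$ we have $x_k\leq k(k+2)$.

If $k\geq K+2$, the bound on $x_{k-1}$ gives $x_k+5k\leq k^2-k+6$, and $k(k-1)/(k^2-k+6)>0.9$. Using \eqref{grow} four times and then \eqref{drop}, we get
\[p_{k-1}(x_{k-1})\geq p_{k-1}(x_k+5k)\geq1.9^4\cdot0.9\,p_k(x_k)\geq10\,p_k(x_k).\]
The left side of \eqref{absorb} is thus at most $\frac{10}9p_{K+1}(x_{K+1})$.

Now start from $p_{K+1}(x_{K+1})$ and apply \eqref{drop}, with a factor at least $K/(K+4)\geq2/3$. Then apply \eqref{grow} eight times and \eqref{drop} once, all with index $K$. The last argument is $x_{K+1}+10K+1$. It is at most $x_{K-1}$ and at most $K^2+14K+4$. Since $K(K-1)/(K^2+14K+4)>0.3$,
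\[p_{K-1}(x_{K-1})\geq\tfrac23\cdot1.3^8\cdot0.3\,p_{K+1}(x_{K+1})\geq1.6\,p_{K+1}(x_{K+1}).\]
Finally $x_{K-1}+3(K-1)\leq K^2+19K-8\leq5(K-1)(K-2)$. By three uses of \eqref{grow}, the right side of \eqref{absorb} is at least $(1.2^3-1)p_{K-1}(x_{K-1})$. As $0.728\cdot1.6>10/9$, \eqref{absorb} follows.

For $28\leq h<120$ we use the following values.
\[\begin{array}{|c|ccccccc|}\hline
h&28&30&33&37&41&46&52\\\hline
U(h)\geq&337&479&785&1421&2381&5069&11318\\
D(h)&&296&448&760&1260&2304&4582\\\hline
\end{array}\]
\[\begin{array}{|c|cccccc|}\hline
h&60&69&81&95&110&120\\\hline
U(h)\geq&29000&86000&310000&1300000&2600000&\\
D(h)&10880&27130&84756&291874&1004544&2194432\\\hline
\end{array}\]
Each entry for $U$ exceeds the entry for $D$ in the next column, and both functions are non-decreasing.
\end{proof}

\subsection{The range $n<7m$, when $a\nmid m$}
Here $m\geq13$ and $h\leq27$.

If $h\leq5$, a partition counted by $Q_d^{(a)}(n)$ has at most one part other than $a$, and that part is $m-a$ or $m+a$. Since $a\nmid m$, we get $Q_d^{(a)}(n)\leq\chi(n\geq a)\leq q_d^{(a)}(n)$, unless $n=m+ja$ with $j\geq1$. In that case $Q_d^{(a)}(n)=2$. Now $q_d^{(a)}(n)\geq2$ exactly when $n\geq m+2a-3$. So the inequality fails exactly when $n=m+a$ and $a\geq4$.

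Let $h\geq6$. As in \cite{CKK}, we group the copies of $m-a$ in pairs. Given a partition counted by $Q_d^{(a)}(n)$, we
\begin{itemize}
\item delete the parts $a$;
\item replace the $f$ copies of $m-a$ by $\lfloor f/2\rfloor$ parts $6$;
\item replace $jm+a$ by $4j$ for $j\geq1$, and $jm-a$ by $4j-1$ for $j\geq2$.
\end{itemize}
This map is injective, because $a\nmid m$ prevents two consecutive values of $f$ from giving the same total modulo $a$. Hence $Q_d^{(a)}(n)\leq C(h)$, where $C(h)$ counts the partitions of size at most $h$ into parts $4,6,7,8,11,12,15,16,\ldots$. We find
\[\begin{array}{|c|ccccccccc|}\hline
h&6&7&8&9&10&11&12&13&14\\\hline
C(h)&3&4&6&6&7&9&13&14&17\\
U(h)&3&5&6&8&9&11&12&14&15\\\hline
\end{array}\]
and
\begin{gather*}
U(15)=29=C(17),\qquad U(18)=58=C(21),\\
U(22)=118>110=C(25),\qquad U(24)=157>153=C(27).
\end{gather*}
Only $h=12$ and $h=14$ remain. There we use
\[n-2a-d\geq\tfrac14m(h-6)+\tfrac72\geq\tfrac{13}4(h-6)+\tfrac72.\]
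It shows that $1+p_2(n-2a-d)$ is at least $13$ and $17$ respectively, as required.

\subsection{The range $n<7m$, when $a\mid m$}
Write $m=Ma$. We may assume that $a\mid n$, say $n=a(MT+r)$ with $0\leq r<M$ and $T\leq6$. Then $Q_d^{(a)}(n)=Q_{M-3}(MT+r)$.

For $n<m-a$ both sides equal $1$. For $n=m-a,\,m,\,m+a$, the values of $Q_d^{(a)}$ are $2,2,3$, and those of $q_d^{(a)}$ are at most $1,1,2$. So let $n\geq m+2a$. The $k$th argument in \eqref{stair} is
\[a\Big(M\Big(T-\binom k2\Big)+r-k\Big)+3\binom k2.\]

\emph{The case $a=2$.} Here $M\geq6$. Put $y=6T+\min(r,5)$, so that $8\leq y\leq41$. By \eqref{tomu} and \eqref{stair},
\[Q_d^{(2)}(n)\leq Q_3(y),\qquad q_d^{(2)}(n)\geq V(y):=y-5+\chi(y\geq18)\,p_3(2y-33).\]
For $y=8,\ldots,17$, the values $Q_3(y)=3,3,4,5,6,7,8,9,10,12$ are at most $y-5$. For larger $y$, monotonicity and the following table give the result.
\[\begin{array}{|c|cccccc|}\hline
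[y,y']&[18,19]&[20,22]&[23,26]&[27,31]&[32,36]&[37,41]\\\hline
V(y)&16&23&39&70&123&193\\
Q_3(y')&16&23&38&67&114&187\\\hline
\end{array}\]

\emph{The case $a\geq3$.} Here $M\geq5$. Put $y=5T+\min(r,4)$, so that $7\leq y\leq34$. In the same way,
\[Q_d^{(a)}(n)\leq Q_2(y),\qquad q_d^{(a)}(n)\geq W(y):=1+p_2(3y-18)+\chi(y\geq18)\,p_3(3y-45).\]
We have
\[\begin{array}{|c|cccccccccc|}\hline
y&7&8&9&10&11&12&13&14&15&16\\\hline
W(y)&3&5&6&8&9&11&12&14&15&17\\
Q_2(y)&3&4&5&6&7&9&10&12&14&17\\\hline
\end{array}\]
\[\begin{array}{|c|cccc|}\hline
[y,y']&[18,20]&[21,25]&[26,31]&[32,34]\\\hline
W(y)&32&61&140&284\\
Q_2(y')&31&61&131&189\\\hline
\end{array}\]
If $y=17$, then $n=3m+2a$ and $Q_2(17)=19$. The terms $k\leq2$ of \eqref{stair} give $m+3$, which suffices unless $m=15$. In that case the term $k=3$ adds $p_3(6)=7$. This completes the proof of Theorem \ref{main}.\qed

\section{Proof of Theorems \ref{mono} and \ref{alder}}\label{smono}
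Write $n=mT+r$ with $0\leq r<m$ and $T\geq3$. Put
\[\delta_k=T-\binom k2,\qquad N_k=n-k-d\binom k2=m\delta_k+r+3\binom k2-k.\]
By \eqref{stair}, Theorem \ref{mono} says that $\sum_k\Delta_k\geq0$, where
\[\Delta_k=p_k(N_k+\delta_k)-p_k(N_k).\]
Let $K$ be the largest index with $\delta_K\geq0$. Then $\Delta_k\geq0$ for $k\leq K$ (the \emph{gains}) and $\Delta_k\leq0$ for $k>K$ (the \emph{losses}). Put $e=\delta_K$ and $w=-\delta_{K+1}$, so that $e+w=K$ and $w\geq1$. Since $m\geq6$,
\begin{equation}\label{Nk}
N_{k-1}\geq N_k+3k-2,\qquad N_{K+1}\leq\xi:=\tfrac12(3K^2+K)+4-6w.
\end{equation}
We may assume that $N_{K+1}\geq0$, as otherwise there is no loss.

\subsection{The case $K\leq5$}
Here $3\leq T\leq14$. With $M_k=6T-3\binom k2-k$, we have $N_k\geq M_k$ for $k\leq K$ and $N_k\leq M_k+5$ for $k>K$. Let $k\geq3$. By the first claim of Lemma \ref{L2}, the least value of $\Delta_k$ on this range is taken at its endpoint, or possibly next to the endpoint when $|\delta_k|=1$. Also $\Delta_2\geq\lfloor\delta_2/2\rfloor$. Summing, we obtain
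\[\begin{array}{|c|cccccccccccc|}\hline
T&3&4&5&6&7&8&9&10&11&12&13&14\\\hline
\text{gains}\geq&1&3&9&16&38&80&142&236&442&787&1317&2103\\
\text{losses}\leq&1&5&8&8&24&42&60&64&147&270&409&542\\\hline
\end{array}\]
Only $T=4$ needs more. There the loss exceeds $3$ only if $N_4=6$ or $7$, when it is $4$ or $5$. The gains are then at least $1+\pi_3(3d+8)\geq4$ or $1+\pi_3(3d+9)\geq5$, respectively.

\subsection{Linearizing the gains and losses}
From now on $K\geq6$. Define
\[z_K=N_{K+1}+e+2,\qquad z_{k-1}=z_k+3k-2,\qquad Y_k=p_k(z_k).\]
By \eqref{Nk} and \eqref{step},
\begin{equation}\label{Y}
z_K\leq\zeta:=\tfrac32K(K+1)+6-7w,\qquad Y_{k-1}\geq\rho_k(z_k)Y_k\quad(k\geq3,\ z_k\geq0).
\end{equation}
The first inequality of \eqref{Nk} also gives
\begin{itemize}
\item $N_k+k-1\geq z_{k-1}$ for $k<K$, where $\delta_k\geq k$;
\item $N_K+e-1\geq z_{K-1}$;
\item $N_k+1\leq z_{k-1}$ for $k\geq K+2$, where $|\delta_k|\geq k$.
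\end{itemize}
Put $\bar w=\max(w,2)$ and $\bar e=e\,\chi(e\geq2)$. Then Lemma \ref{L2} yields
\begin{equation}\label{lin}
\Delta_K\geq\frac{\bar e}KY_{K-1},\qquad\Delta_{K+1}\geq-\frac{\bar w}{K+1}Y_K,\qquad\Delta_k\geq\frac{\delta_k}kY_{k-1}\ \text{ for all other }k\geq3.
\end{equation}
For $i\geq1$ the weights satisfy
\begin{equation}\label{wts}
\frac{\delta_{K-i}}{K-i}\geq i+\frac eK,\qquad\frac{|\delta_{K+1+i}|}{K+1+i}\leq i+\frac{w-1}{K+2}.
\end{equation}

\subsection{The case $6\leq K\leq10$}
By \eqref{Y} and \eqref{lin}, we have $\Delta_K+\Delta_{K-1}\geq G\,Y_K$, where
\[G=\rho_K(\zeta)\left(\frac{\bar e}K+\frac{K-1+e}{K-1}\,\rho_{K-1}(\zeta+3K-2)\right).\]
For $k\geq K+2$ we use \eqref{loss} in its original form, $-\Delta_k\leq\frac{|\delta_k|}kp_{k-1}(N_k+1)$. By \eqref{step} and \eqref{Nk},
\[p_{K+1}(N_{K+2}+1)\leq Y_K/\rho_{K+1}(\xi-3K-3).\]
For $K=6,\ldots,10$, the number $N_{K+3}+1$ is at most $9,23,40,60,83$ respectively, and $\rho_{K+2}$ exceeds $5$ at these values. Hence $p_k(N_{k+1}+1)\leq\frac15p_{k-1}(N_k+1)$ for $k\geq K+2$. By \eqref{wts} and $\sum_{i\geq1}i\,5^{1-i}=25/16$, the losses total at most $L\,Y_K$, where
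\[L=\frac{\bar w}{K+1}+\frac{25\,(K+1+w)}{16\,(K+2)\,\rho_{K+1}(\xi-3K-3)}.\]
Both $G$ and $L$ depend only on $K$ and $w$. Evaluating \eqref{rho} gives the following lower bounds for $G/L$, all greater than $1$.
\[\begin{array}{|c|cccccccccc|}\hline
K\backslash w&1&2&3&4&5&6&7&8&9&10\\\hline
6&1.1&1.3&1.2&1.2&1.03&1.3&&&&\\
7&1.4&1.5&1.4&1.4&1.4&1.1&1.3&&&\\
8&1.7&1.8&1.6&1.6&1.5&1.5&1.2&1.4&&\\
9&1.9&2.0&1.8&1.7&1.6&1.6&1.5&1.3&1.4&\\
10&2.2&2.2&2.1&1.9&1.8&1.7&1.6&1.5&1.3&1.4\\\hline
\end{array}\]

\subsection{The case $K\geq11$}
We match every loss with its own gain.
\begin{itemize}
\item If $w\leq e$, match $\Delta_{K+1+i}$ with $\Delta_{K-i}$ for $i\geq0$, and put $c=K$.
\item If $w>e$, match $\Delta_{K+i}$ with $\Delta_{K-i}$ for $i\geq1$, and put $c=K-\frac12$.
\end{itemize}
By \eqref{lin} and \eqref{wts}, the weight of each gain is at least that of the corresponding loss. It thus suffices to show that, whenever $s\geq0$, $c+s$ is an integer and $z_{c+s}\geq0$, we have $c-s\geq3$ and $Y_{c-s-1}\geq Y_{c+s}$. By \eqref{Y}, the latter follows once we know, for all such $s$, that
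\begin{equation}\label{sym}
\rho_{c+s}(z_{c+s})\,\rho_{c-s}(z_{c-s})\geq1.
\end{equation}

We have $z_k+\frac12(3k^2-k)\leq3K^2+K+6-7w$ for all $k$. In both cases this gives
\[z_k\leq Z(k):=3c^2+c-1-\tfrac12(3k^2-k).\]
Write $\rho_k(Z(k))=u_1(1+u_2)(1+u_3)$ as in \eqref{rho}, and regard each $u_j=A_j/B_j$ as a quotient of two quadratic polynomials in $k$.

Each $B_j$ is positive at $0$ and at $c$. At $k=c+0.7(c-2)$ we have
\[B_1\leq B_2\leq B_3=-1.335c^2+14.09c-10.84<0,\]
since $c\geq10.5$. So the roots of $B_j$ are $c+\gamma$ and $c-\gamma'$, with $0<\gamma<0.7(c-2)$ and $\gamma'>c$. The condition $z_{c+s}\geq0$ forces $s<\gamma$, and in particular $c-s>4$.

The roots of $A_j$ lie in $[0,2]$. Therefore
\begin{align*}
\frac{B_j(c+s)B_j(c-s)}{B_j(c)^2}&\leq1-\frac{s^2}{\gamma^2}\leq1-\frac{2s^2}{(c-2)^2}\\
&\leq\Big(1-\frac{s^2}{(c-2)^2}\Big)^2\leq\frac{A_j(c+s)A_j(c-s)}{A_j(c)^2}.
\end{align*}
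This says that $u_j(c+s)u_j(c-s)\geq u_j(c)^2$. As $(1+u)(1+u')\geq(1+\sqrt{uu'})^2$, the left side of \eqref{sym} is at least $\rho_c(Z(c))^2$.

Finally, the three fractions
\[u_1(c)=\frac{2c(c-1)}{3c^2+5c-2},\qquad u_2(c)=\frac{2(c-1)(c-2)}{3c^2+7c-4},\qquad u_3(c)=\frac{2(c-1)(c-2)}{3c^2+9c-6}\]
increase with $c$, and at $c=10.5$ they exceed $0.52$, $0.40$ and $0.38$. Since $0.52\cdot1.40\cdot1.38>1$, we obtain \eqref{sym}. Theorem \ref{mono} is proved.\qed

\subsection{Alder's inequality}
The cases $d\leq3$ of Theorem \ref{alder} are the classical ones. Let $d\geq4$ and $n=mT+r$ with $0\leq r<m$, and put $r'=\min(r,5)$. If $T\geq3$, then \eqref{tomu}, Theorem \ref{schur} and Theorem \ref{mono} give \eqref{chain} and
\[Q_d(n)\leq Q_3(6T+r')\leq q_3(6T+r')\leq q_d(mT+r')\leq q_d(n).\]

If $n<3m$, then $Q_d(n)$ is the number of terms not exceeding $n$ in the list
\[0,\ m-1,\ m+1;\quad2m-2,\ 2m-1,\ 2m,\ 2m+1,\ 2m+2;\quad3m-3,\ 3m-2,\ 3m-1,\ 3m-1.\]
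By \eqref{stair}, $q_d(n)$ is at least the number of terms not exceeding $n$ in the list
\[0;\quad m-1,\ m+1,\ m+3,\ \ldots;\quad3m-6,\ 3m-4,\ 3m-3,\ 3m-2,\ 3m-1.\]
We match each term of the first list with a different term of the second that is no larger. The first three terms are matched with themselves, and the last four with the last four. The middle five are matched with $m+3,m+5,m+7$ and the two smallest of $m+9,\,m+11,\,3m-6$, which works for every $m\geq7$. This proves Theorem \ref{alder}.\qed

\begin{thebibliography}{99}
\bibitem{Al} H.~L. Alder, \emph{Research problem no.~4}, Bull. Amer. Math. Soc. 62 (1956), 76.
\bibitem{AJL} C. Alfes, M. Jameson and R.~J. Lemke Oliver, \emph{Proof of the Alder--Andrews conjecture}, Proc. Amer. Math. Soc. 139 (2011), 63--78.
\bibitem{Ad} K. Alladi, \emph{A combinatorial correspondence related to G\"ollnitz' (big) partition theorem and applications}, Trans. Amer. Math. Soc. 349 (1997), 2721--2735.
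\bibitem{An} G.~E. Andrews, \emph{On a partition problem of H.~L. Alder}, Pacific J. Math. 36 (1971), 279--284.
\bibitem{ADMS} L. Armstrong, B. Ducasse, T. Meyer and H. Swisher, \emph{Generalized Alder-type partition inequalities}, Electron. J. Combin. 30 (2023), Paper 2.36.
\bibitem{Br} D.~M. Bressoud, \emph{A combinatorial proof of Schur's 1926 partition theorem}, Proc. Amer. Math. Soc. 79 (1980), 338--340.
\bibitem{CKK} H. Cho, S.-Y. Kang and B. Kim, \emph{Alder-type partition inequality at the general level}, arXiv:2307.14048.
\bibitem{DKST} A.~L. Duncan, S. Khunger, H. Swisher and R. Tamura, \emph{Generalizations of Alder's conjecture via a conjecture of Kang and Park}, arXiv:2010.08646.
\bibitem{IT} R. Inagaki and R. Tamura, \emph{On generalizations of a conjecture of Kang and Park}, arXiv:2206.04842.
\bibitem{Ka} K.~W.~J. Kadell, \emph{An injection for the Ehrenpreis Rogers--Ramanujan problem}, J. Combin. Theory Ser. A 86 (1999), 390--394.
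\bibitem{KP} S.-Y. Kang and E.~Y. Park, \emph{An analogue of Alder--Andrews conjecture generalizing the 2nd Rogers--Ramanujan identity}, Discrete Math. 343 (2020), 111882.
\bibitem{K1} I. Konan, \emph{Beyond G\"ollnitz' theorem I: a bijective approach}, arXiv preprint, 2019.
\bibitem{K2} I. Konan, \emph{A bijective proof and generalization of Siladi\'c's theorem}, European J. Combin. 87 (2020), 103101.
\bibitem{Sc} I. Schur, \emph{Zur additiven Zahlentheorie}, Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl. (1926), 488--495.
\bibitem{SS} L. Sturman and H. Swisher, \emph{Toward resolving Kang and Park's generalization of the Alder--Andrews theorem}, arXiv:2407.18350.
\bibitem{Ye} A.~J. Yee, \emph{Alder's conjecture}, J. Reine Angew. Math. 616 (2008), 67--88.
\end{thebibliography}
\end{document}
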